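\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Span}{\mathrm{Span}}

\begin{document}
\title[Optimal pseudo-symplectic methods]{The order barrier for explicit pseudo-symplectic Runge--Kutta methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit Runge--Kutta method can be symplectic, or symmetric, only up to a finite order in the step size. We show that with $s$ stages the highest possible order is exactly $2s-1$, for either property and for every $s$. Both maxima are attained by one method, which has positive weights given in closed form and needs two storage registers. We also find all $s$-stage methods of pseudo-symplectic order $2s-1$. For $s\geq2$ there are $\varphi(2s)/2$ of them, they are Galois conjugates of one another, and their classical order is two. For every odd $s\geq5$ we construct an $s$-stage method of classical order at least three and pseudo-symplectic order at least $s$.
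\end{abstract}

\maketitle

\section*{Introduction}

A one-step method $\Psi_h$ is pseudo-symplectic to order $q$ if, on Hamiltonian systems, it preserves the symplectic form up to an error $O(h^{q+1})$. It is pseudo-symmetric to order $q$ if a step of size $h$ followed by a step of size $-h$ returns to the starting point up to an error $O(h^{q+1})$.

Pseudo-symplectic Runge--Kutta methods were introduced by Aubry and Chartier~\cite{AC}. Their interest is that they can be explicit, whereas symplectic Runge--Kutta methods are implicit. Explicit pseudo-symmetric methods have recently been developed by Shmelev, Ebrahimi-Fard, Tapia, and Salvi~\cite{SETS}, with a view to reversible solvers for neural differential equations. In both settings a basic problem is to find how large $q$ can be for a given number $s$ of stages.

A simple argument gives $q\leq 2s-1$. However, the number of conditions for order $q$ grows exponentially with $q$, and an explicit method has only $s(s+1)/2$ coefficients. To our knowledge the bound was known to be attained only for $s\leq3$ in the symplectic case~\cite{AC,McL} and for $s\leq4$ in the symmetric case~\cite{SETS}. Other known methods, of classical order three or four, reach pseudo-symplectic order $6$ with five stages~\cite{AC}, order $7$ with six stages~\cite{CLMR}, and order $9$ with seven stages~\cite{McL,Ste}. The analogous question for linear equations is studied in~\cite{LB}.

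We prove that the bound is attained for every $s$, and we classify the methods that attain it in the symplectic case. The construction combines two known ingredients. The first is to integrate two coupled copies of the equation and average them at the end of the step. This goes back to Gragg~\cite{Gra} and, for Hamiltonian systems, to Pihajoki~\cite{Pih} and Luo et al.~\cite{LWHL}. McLachlan~\cite{McL} found that it produces pseudo-symplectic and pseudo-symmetric Runge--Kutta methods. The second is the sequence of times $\sin^2(i\pi/2s)$, introduced by Uhrig~\cite{Uhr} to decouple a qubit from its environment. With these times the two copies agree to order $s-1$, although neither is accurate to high order.

\subsection*{Notation}
We consider equations $y'=f(y)$ with $f$ smooth. Throughout, a {\em method} is a consistent explicit Runge--Kutta method with real coefficients:
\[
Y_i=y+h\sum_{j<i}a_{ij}f(Y_j)\,,\qquad
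\Psi_h(y)=y+h\sum_{i=1}^s b_if(Y_i)\,,\qquad \sum_{i=1}^s b_i=1\,.
\]
We let $A=(a_{ij})$, a strictly lower triangular matrix, and $c:=A\one$, where $\one=(1,\ldots,1)^T$. Products of vectors of $\R^s$ are taken entrywise.

The {\em pseudo-symplectic order} of the method is the largest $q$ such that
\[
\Psi_h'(y)^TJ\,\Psi_h'(y)=J+O(h^{q+1})
\]
for all Hamiltonian vector fields $f=J^{-1}\nabla H$, where $J$ is the standard symplectic matrix. The {\em pseudo-symmetry order}, called antisymmetric order in~\cite{SETS}, is the largest $q$ such that
\[
\Psi_{-h}\bigl(\Psi_h(y)\bigr)=y+O(h^{q+1})
\]
for all $f$. The usual order of accuracy is called the {\em classical order}.

The number of vertices of a rooted tree $t$ is $\abs{t}$. The tree with one vertex is $\bullet$, and $[t_1,\ldots,t_r]$ is obtained by joining the roots of $t_1,\ldots,t_r$ to a new root. The vectors $\Phi(t)\in\R^s$ are defined by
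\[
\Phi(\bullet):=\one \text{ \ and \ } \Phi([t_1,\ldots,t_r]):=\bigl(A\Phi(t_1)\bigr)\cdots\bigl(A\Phi(t_r)\bigr)\,.
\]
Euler's totient function is denoted by $\varphi$.

\subsection*{Contents}
Section~\ref{S:barrier} recalls the conditions for pseudo-symplectic order $q$ and derives the bound $q\leq2s-1$.

Section~\ref{S:leapfrog} deals with the methods obtained by averaging two copies, which we call leapfrog methods. If the copies agree to order $k$, then the pseudo-symplectic order is $2k+1$ (Proposition~\ref{P:symplectic}). For palindromic weights, the pseudo-symmetry order is at least $2k+1$ (Proposition~\ref{P:symmetric}). This doubling of the order was established in three cases by McLachlan~\cite[Proposition 1]{McL}, and the geometric properties of such methods are studied further by Blanes and Escorihuela-Tom\`as~\cite{BE}. We give proofs because we need the statements when $k$ is much larger than the classical order.

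Our main results are in Sections~\ref{S:chebyshev} and~\ref{S:classification}. In the former we show that the leapfrog method with weights
\[
b_i=\sin\frac{\pi}{2s}\,\sin\frac{(2i-1)\pi}{2s}
\]
has pseudo-symplectic and pseudo-symmetry order $2s-1$ (Theorem~\ref{T:existence}). Thus order $q$ requires exactly $\lfloor q/2\rfloor+1$ stages (Corollary~\ref{C:stages}). For analytic $f$, the constants in the two error terms can be controlled uniformly in $s$ (Proposition~\ref{P:analytic}).

Section~\ref{S:higher} gives constructions of higher classical order. For classical order three or more we obtain bounds on the least number of stages, but we do not determine it.

In Section~\ref{S:classification} we prove that the method above and its Galois conjugates are the only $s$-stage methods of pseudo-symplectic order $2s-1$ (Theorem~\ref{T:classification}). No special form of the tableau is assumed: both the leapfrog structure and Uhrig's times are forced by optimality.

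\section{The barrier}\label{S:barrier}

Let $M$ be the symmetric matrix with entries
\[
M_{ij}:=b_ia_{ij}+b_ja_{ji}-b_ib_j\,.
\]
For any $u,v\in\R^s$,
\begin{equation}\label{E:form}
u^TMv=b^T(u\cdot Av)+b^T(v\cdot Au)-(b^Tu)(b^Tv)\,.
\end{equation}

We use the following criterion of Aubry and Chartier~\cite[Corollary 2.2]{AC}; see also~\cite[Section 1]{Ste}. It is the truncated form of the characterization of symplectic B-series~\cite{CS}, \cite[Section VI.7]{HLW}. A method has pseudo-symplectic order at least $q$ if and only if
\begin{equation}\label{E:criterion}
\Phi(t)^TM\,\Phi(t')=0 \text{ \ for all rooted trees $t,t'$ with }\abs{t}+\abs{t'}\leq q\,.
\end{equation}

On a linear equation $y'=Ly$ the method acts as $R(hL)$, where
\[
R(z):=1+\sum_{k=1}^s (b^TA^{k-1}\one)\,z^k
\]
is the stability polynomial. The coefficient of $z^s$ is
\begin{equation}\label{E:leading}
b_s\,a_{s,s-1}\cdots a_{32}\,a_{21}\,.
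\end{equation}
The next result is the quantitative form of the familiar proof that explicit methods are neither symplectic nor symmetric.

\begin{proposition}\label{P:barrier}
The pseudo-symplectic order and the pseudo-symmetry order of an $s$-stage method are at most $2s-1$. If either equals $2s-1$, then the product~\eqref{E:leading} is not zero.
\end{proposition}
\begin{proof}
Let $d$ be the degree of $R$. Since $b^T\one=1$, we have $1\leq d\leq s$. The polynomial $R(z)R(-z)-1$ has degree $2d$, so it is not $O(z^{2d+1})$.

For the equation $y'=y$ we have $\Psi_{-h}(\Psi_h(y))=R(-h)R(h)\,y$. For the harmonic oscillator $y'=J^{-1}y$ on $\R^2$ we have
\[
(\Psi_h')^TJ\,\Psi_h'=(\det\Psi_h')\,J=R(\mathrm{i}h)R(-\mathrm{i}h)\,J\,.
\]
Hence both orders are at most $2d-1$, and order $2s-1$ requires $d=s$.
\end{proof}

\section{Leapfrog methods and their gap}\label{S:leapfrog}

\begin{definition}\label{D:leapfrog}
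Let $b_1,\ldots,b_s$ be real numbers with sum $1$. The {\em leapfrog method} with these weights is given by
\begin{equation}\label{E:leapfrog}
Y_{i+1}=Y_{i-1}+2hb_if(Y_i)\qquad(1\leq i\leq s)\,,
\end{equation}
with $Y_0=Y_1=y$ and $\Psi_h(y):=\frac12(Y_{s+1}+Y_s)$. Its {\em gap} is
\[
\Delta_h(y):=\tfrac12(Y_{s+1}-Y_s)\,.
\]
\end{definition}

The terms of even and of odd index are the two copies of the solution mentioned in the introduction. Each is updated in place, so two registers suffice. Summing~\eqref{E:leapfrog} shows that this is the $s$-stage method with weights $b_i$ and
\begin{equation}\label{E:tableau}
a_{ij}=\begin{cases} 2b_j & \text{ if $j<i$ and $i-j$ is odd,}\\ 0 & \text{ otherwise.}\end{cases}
\end{equation}
It also shows that
\begin{equation}\label{E:gap}
\Delta_h(y)=h\sum_{i=1}^s w_if(Y_i)\,, \text{ \ where \ } w_i:=(-1)^{s-i}b_i\,.
\end{equation}

The matrix $A$ and the vector $w$ are described by the same recurrence. Given $u\in\R^s$, define $v_0,\ldots,v_{s+1}$ by
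\begin{equation}\label{E:recurrence}
v_0=v_1=0\,,\qquad v_{i+1}-v_{i-1}=2b_iu_i\qquad(1\leq i\leq s)\,.
\end{equation}
Then
\begin{equation}\label{E:Aw}
(v_1,\ldots,v_s)^T=Au \text{ \ and \ } v_{s+1}-v_s=2\,w^Tu\,.
\end{equation}

\begin{definition}\label{D:gaporder}
A leapfrog method has {\em gap order} at least $k$ if $w^T\Phi(t)=0$ for all rooted trees $t$ with $\abs{t}\leq k$.
\end{definition}

In the Taylor expansion of $hf(Y_i)$, the elementary differential of a tree $t$ occurs with coefficient $h^{\abs{t}}\Phi_i(t)$, up to a factor that depends only on $t$~\cite[Section III.1]{HLW}. Therefore, gap order at least $k$ implies that for every smooth $f$,
\begin{equation}\label{E:smallgap}
\Delta_h(y)=O(h^{k+1})\,,
\end{equation}
locally uniformly in $y$.

\begin{proposition}\label{P:symplectic}
For a leapfrog method, $M=-ww^T$. If the gap order is $k$, then the pseudo-symplectic order is $2k+1$.
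\end{proposition}
\begin{proof}
By~\eqref{E:tableau}, $M_{ij}$ equals $b_ib_j$ if $i-j$ is odd and $-b_ib_j$ if $i-j$ is even. Thus $M_{ij}=-w_iw_j$, and
\[
\Phi(t)^TM\,\Phi(t')=-\bigl(w^T\Phi(t)\bigr)\bigl(w^T\Phi(t')\bigr)\,.
\]
If $\abs{t}+\abs{t'}\leq2k+1$, one of the trees has at most $k$ vertices and the product is zero. It is not zero for some $t=t'$ with $k+1$ vertices. Now apply~\eqref{E:criterion}.
\end{proof}

\begin{remark}\label{R:quadratic}
Let $B$ be a symmetric bilinear form such that $Q(y)=B(y,y)$ is a first integral, that is, $B(y,f(y))=0$. By~\eqref{E:leapfrog}, $B(Y_i,Y_{i+1})$ does not depend on $i$. Comparing $i=0$ with $i=s$ gives the exact formula
\[
Q\bigl(\Psi_h(y)\bigr)=Q(y)+Q\bigl(\Delta_h(y)\bigr)\,.
\]
\end{remark}

The weights are {\em palindromic} if $b_{s+1-i}=b_i$ for all $i$.

\begin{proposition}\label{P:symmetric}
A leapfrog method with palindromic weights and gap order at least $k$ has pseudo-symmetry order at least $2k+1$.
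\end{proposition}
\begin{proof}
Let $G_h(z,\delta)$ be the value of $\frac12(Y_{s+1}+Y_s)$ when~\eqref{E:leapfrog} is started from $Y_0=z+\delta$ and $Y_1=z-\delta$. This is a smooth function of $(h,z,\delta)$, and $G_h(z,0)=\Psi_h(z)$. We first show that
\begin{equation}\label{E:flat}
\partial_\delta G_h(z,0)=O(h^{k+1})\,,
\end{equation}
locally uniformly in $z$.

Let $Y_i$ be the sequence with $Y_0=Y_1=z$. Its derivative in the direction $\delta$ satisfies
\[
\eta_0=\delta\,,\quad \eta_1=-\delta\,,\quad \eta_{i+1}=\eta_{i-1}+2hb_if'(Y_i)\,\eta_i\,.
\]
Apply the method to the system $y'=f(y)$, $\xi'=-f'(y)^T\xi$, with initial value $(z,\xi)$. The resulting sequence is $(Y_i,\xi_i)$, where
\[
\xi_0=\xi_1=\xi\,,\quad \xi_{i+1}=\xi_{i-1}-2hb_if'(Y_i)^T\xi_i\,.
\]
These two recurrences give
\[
\xi_i^T\eta_{i+1}+\xi_{i+1}^T\eta_i=\xi_{i-1}^T\eta_i+\xi_i^T\eta_{i-1}\qquad(1\leq i\leq s)\,.
\]
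For $i=1$ the right hand side is zero, so $\xi_s^T\eta_{s+1}+\xi_{s+1}^T\eta_s=0$. In terms of $\xi^\pm:=\frac12(\xi_{s+1}\pm\xi_s)$ and $\eta^\pm:=\frac12(\eta_{s+1}\pm\eta_s)$, this reads
\[
(\xi^+)^T\eta^+=(\xi^-)^T\eta^-\,.
\]
The vectors $\xi^\pm$ are linear in $\xi$, say $\xi^\pm=L_h^\pm\xi$. We have $L_h^+=I+O(h)$, and $L_h^-=O(h^{k+1})$ by~\eqref{E:smallgap} for the enlarged system. Since $\xi$ is arbitrary, $(L_h^+)^T\eta^+=(L_h^-)^T\eta^-$. As $\eta^-=O(\abs{\delta})$, it follows that $\eta^+=O(h^{k+1}\abs{\delta})$. This proves~\eqref{E:flat}, because $\eta^+=\partial_\delta G_h(z,0)\,\delta$.

Now let $Y_i$ be the sequence with $Y_0=Y_1=y$, and put $z=\Psi_h(y)$ and $\delta=\Delta_h(y)$. Since the weights are palindromic, the reversed sequence $Z_i:=Y_{s+1-i}$ satisfies~\eqref{E:leapfrog} with $-h$ in place of $h$. It begins with $z+\delta$, $z-\delta$ and ends with $y$, $y$. Hence $G_{-h}(z,\delta)=y$, and by Taylor's formula
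\[
y-\Psi_{-h}\bigl(\Psi_h(y)\bigr)=G_{-h}(z,\delta)-G_{-h}(z,0)=\partial_\delta G_{-h}(z,0)\,\delta+O(\abs{\delta}^2)\,.
\]
Both terms are $O(h^{2k+2})$, by~\eqref{E:smallgap} and~\eqref{E:flat}.
\end{proof}

We turn to the classical order. Extend $c$ to $c_0,\ldots,c_{s+1}$ by taking $u=\one$ in~\eqref{E:recurrence}, and define the {\em substeps}
\[
e_i:=c_{i+1}-c_i\qquad(0\leq i\leq s)\,.
\]
They are determined by
\begin{equation}\label{E:substeps}
e_0=0 \text{ \ and \ } b_i=\tfrac12(e_{i-1}+e_i)\,.
\end{equation}
By~\eqref{E:Aw}, the gap order is at least $1$ if and only if $e_s=0$.

\begin{lemma}\label{L:order}
A leapfrog method with $e_s=0$ satisfies
\[
b^Tc=\frac12\,,\qquad b^Tc^2=\frac13+\frac16\sum_{i=1}^{s-1}e_i^3\,,\qquad b^TAc=\frac16-\frac16\sum_{i=1}^{s-1}e_i^3\,.
\]
Hence its classical order is at least $2$, and it is at least $3$ if and only if $\sum_i e_i^3=0$.
\end{lemma}
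\begin{proof}
We have $c_1=0$ and $c_s=\sum_ie_i=\sum_ib_i=1$. By~\eqref{E:substeps}, for any function $\psi$,
\[
\sum_{i=1}^s b_i\psi(c_i)=\sum_{i=1}^{s-1}e_i\,\frac{\psi(c_i)+\psi(c_{i+1})}{2}\,.
\]
For $\psi(x)=x$ the $i$-th term on the right is $\frac12(c_{i+1}^2-c_i^2)$. For $\psi(x)=x^2$ it is $\frac13(c_{i+1}^3-c_i^3)+\frac16e_i^3$. This gives the first two formulas. Since $w^T\one=0$, we have $\one^TMc=0$, and~\eqref{E:form} gives $b^TAc+b^Tc^2=\frac12$.
\end{proof}

\section{Chebyshev methods}\label{S:chebyshev}

From now on $s\geq2$. Given a real number $\theta$, let
\[
\phi_i:=(i-\tfrac12)\,\theta\qquad(i\in\Z)\,.
\]
Let $C_k\subseteq\R^s$ be the space of vectors $\bigl(P(\cos\phi_i)\bigr)_{1\leq i\leq s}$, where $P$ is a real polynomial of degree at most $k$. Note that $\one\in C_0$ and $C_kC_l\subseteq C_{k+l}$. A {\em sine polynomial} of degree at most $d$ is a real linear combination of $\sin\phi,\ldots,\sin d\phi$.

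\begin{lemma}\label{L:degree}
Consider a leapfrog method with weights $b_i=g(\phi_i)$, where $g$ is a sine polynomial of degree at most $d$. Let $u\in C_k$, and assume that $\sin j\theta\neq0$ for $1\leq j\leq k+d$.
\begin{itemize}
\item[(i)] We have $Au\in C_{k+d}$.
\item[(ii)] If $s\theta\in\pi\Z$, then $w^Tu=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $u_i=P(\cos\phi_i)$ with $\deg P\leq k$. The function $2g(\phi)P(\cos\phi)$ is an odd trigonometric polynomial of degree at most $k+d$, say $\sum_{j=1}^{k+d}\gamma_j\sin j\phi$. Define
\[
V(\phi):=\sum_{j=1}^{k+d}\gamma_j\,\frac{\cos(j\theta/2)-\cos j\phi}{2\sin j\theta}\,.
\]
Since $\cos j(\phi-\theta)-\cos j(\phi+\theta)=2\sin j\phi\,\sin j\theta$, we have
\[
V(\phi+\theta)-V(\phi-\theta)=2g(\phi)P(\cos\phi)\,.
\]
In addition, $V$ vanishes at $\phi_0=-\theta/2$ and at $\phi_1=\theta/2$. Thus $v_i:=V(\phi_i)$ is the solution of~\eqref{E:recurrence}. As $V$ is a polynomial in $\cos\phi$ of degree at most $k+d$, (i) follows from~\eqref{E:Aw}.

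If $s\theta\in\pi\Z$, then $\phi_s+\phi_{s+1}=2s\theta$ is a multiple of $2\pi$. Since $V$ is even and $2\pi$-periodic, $v_{s+1}=v_s$. This gives (ii), again by~\eqref{E:Aw}.
\end{proof}

\begin{proposition}\label{P:gaporder}
Let $\theta=m\pi/s$ with $\gcd(m,s)=1$. A leapfrog method with weights $b_i=g(\phi_i)$, where $g$ is a sine polynomial of degree at most $d$, has gap order at least $\lfloor (s-1)/d\rfloor$.
\end{proposition}
\begin{proof}
We have $\sin j\theta\neq0$ for $1\leq j\leq s-1$. We claim that $\Phi(t)\in C_{d(\abs{t}-1)}$ whenever $d\abs{t}\leq s-1$. This is clear for $t=\bullet$. If $t=[t_1,\ldots,t_r]$, then $A\Phi(t_l)\in C_{d\abs{t_l}}$ by induction and Lemma~\ref{L:degree}(i). The product of these vectors lies in $C_{d(\abs{t}-1)}$, which proves the claim. Lemma~\ref{L:degree}(ii) now gives $w^T\Phi(t)=0$ for the same trees.
\end{proof}

\begin{definition}\label{D:chebyshev}
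Let $0<m<s$ with $\gcd(m,2s)=1$. The {\em Chebyshev method} $T_{s,m}$ is the leapfrog method with weights
\begin{equation}\label{E:weights}
b_i=\sin\frac{\theta}{2}\,\sin\phi_i=\frac{\cos(i-1)\theta-\cos i\theta}{2}\,,\qquad \theta=\frac{m\pi}{s}\,.
\end{equation}
We write $T_s$ for $T_{s,1}$.
\end{definition}

Since $m$ is odd, these weights have sum $1$. They are palindromic, because $\phi_{s+1-i}=m\pi-\phi_i$. The weights of $T_s$ are positive.

\begin{remark}\label{R:uhrig}
For $T_s$ we have $b_1+\cdots+b_i=\sin^2(i\pi/2s)$, and these are Uhrig's pulse times~\cite{Uhr}. Yang and Liu~\cite{YL} proved that switching the sign of a perturbation at these times cancels the terms that are odd in the perturbation, through order $s-1$. For $T_s$, Proposition~\ref{P:gaporder} is a version of their theorem, with the exchange of the two copies in the role of the sign. The idea of counting trigonometric degrees is also theirs. The difference operator inverted in Lemma~\ref{L:degree} is, for $d=1$, a multiple of the Askey--Wilson operator~\cite{AW}.
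\end{remark}

The following computation determines the classical order. The parameter $\mu$ will be needed in Section~\ref{S:higher}.

\begin{lemma}\label{L:cubes}
Let $\theta=m\pi/s$ with $m$ odd and $0<m<s$. Let $x=\theta/2$ and $\mu\in\R$. The numbers
\begin{equation}\label{E:weights-mu}
b_i=\sin x\,\sin\phi_i+\mu\cos\theta\,\sin2\phi_i\qquad(1\leq i\leq s)
\end{equation}
have sum $1$. The corresponding leapfrog method has substeps
\[
e_i=\tan x\,\sin i\theta+\mu\sin2i\theta\,.
\]
In particular $e_s=0$, and
\begin{equation}\label{E:cubes}
\sum_{i=1}^{s-1}e_i^3=\frac{2\sin^3x}{\sin3x}+\frac{3\mu^2\sin^24x}{2\sin3x\,\sin5x}\,.
\end{equation}
\end{lemma}
\begin{proof}
The stated $e_i$ satisfy~\eqref{E:substeps}, by the addition formulas. For odd $j$ the integer $jm$ is odd, so $\sin jx\neq0$ and
\begin{equation}\label{E:sinesum}
\sum_{i=1}^{s-1}\sin ij\theta=\frac{\cos jx-\cos(jm\pi-jx)}{2\sin jx}=\cot jx\,.
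\end{equation}
The substitution $i\mapsto s-i$ fixes $\sin i\theta$ and changes the sign of $\sin2i\theta$. Hence the odd powers of $\mu$ cancel in $\sum e_i$ and in $\sum e_i^3$. In particular, $\sum b_i=\sum e_i=\tan x\cot x=1$.

We have $4\sin^3\alpha=3\sin\alpha-\sin3\alpha$ and $4\sin\alpha\sin^22\alpha=2\sin\alpha+\sin3\alpha-\sin5\alpha$. Together with~\eqref{E:sinesum}, these give
\[
\sum_{i=1}^{s-1}e_i^3=\frac{\tan^3x}{4}\,(3\cot x-\cot3x)+\frac{3\mu^2\tan x}{4}\,(2\cot x+\cot3x-\cot5x)\,.
\]
The first bracket equals $8\cos^3x/\sin3x$. The second equals
\[
2\cot x+\frac{\sin2x}{\sin3x\,\sin5x}=\frac{2\cot x\,\sin^24x}{\sin3x\,\sin5x}\,,
\]
because $\sin3x\,\sin5x+\sin^2x=\sin^24x$. Formula~\eqref{E:cubes} follows.
\end{proof}

\begin{theorem}\label{T:existence}
The $s$-stage method $T_{s,m}$ has pseudo-symplectic order $2s-1$, pseudo-symmetry order $2s-1$, and classical order exactly $2$.
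\end{theorem}
\begin{proof}
By Proposition~\ref{P:gaporder} with $d=1$, the gap order is at least $s-1$. The first two orders are then at least $2s-1$, by Propositions~\ref{P:symplectic} and~\ref{P:symmetric}. They are at most $2s-1$, by Proposition~\ref{P:barrier}. For $\mu=0$ the sum~\eqref{E:cubes} is not zero, so the last assertion follows from Lemma~\ref{L:order}.
\end{proof}

\begin{corollary}\label{C:stages}
Let $q\geq2$. The least number of stages of a method of pseudo-symplectic order at least $q$ is
\[
\lfloor q/2\rfloor+1\,.
\]
The same holds for pseudo-symmetry order at least $q$. This number does not change if one requires both properties, classical order $2$, and positive weights.
\end{corollary}
\begin{proof}
This is the least $s$ with $2s-1\geq q$. Apply Proposition~\ref{P:barrier}, and Theorem~\ref{T:existence} for $T_s$.
\end{proof}

\begin{example}\label{Ex:small}
The method $T_2$ is Heun's method. The method $T_3$ has weights $(\frac14,\frac12,\frac14)$ and is the three-stage method of~\cite{McL}. The weights of $T_4$ and $T_5$ are
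\[
\Bigl(\tfrac{2-\sqrt2}{4},\tfrac{\sqrt2}{4},\tfrac{\sqrt2}{4},\tfrac{2-\sqrt2}{4}\Bigr)
\text{ \ and \ }
\Bigl(\tfrac{3-\sqrt5}{8},\tfrac14,\tfrac{\sqrt5-1}{4},\tfrac14,\tfrac{3-\sqrt5}{8}\Bigr)\,.
\]
These methods are pseudo-symplectic and pseudo-symmetric to orders $7$ and $9$, respectively.
\end{example}

\begin{remark}\label{R:efficiency}
The additional stages also improve the accuracy. By Lemmas~\ref{L:order} and~\ref{L:cubes}, the two third-order error coefficients of $T_s$ have absolute value
\[
\frac{\sin^3(\pi/2s)}{3\sin(3\pi/2s)}\sim\frac{\pi^2}{36s^2}\,.
\]
For the leapfrog method with $s-1$ equal substeps the value is $1/(6(s-1)^2)$. Thus, at equal cost, the leading error of $T_s$ is larger only by a factor that tends to $\pi^2/6$.
\end{remark}

The positivity of the weights of $T_s$ yields estimates that are uniform in $s$.

\begin{proposition}\label{P:analytic}
Suppose that $f$ is holomorphic near the closed Euclidean ball of radius $3\rho$ about $y$ in $\C^n$, and that $\abs{f}\leq K$ on this ball. Let $h_0=\rho/K$. For every $s\geq2$ and $\abs{h}\leq h_0$, the method $T_s$ satisfies
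\[
\bigl\lvert\Psi_{-h}\bigl(\Psi_h(y)\bigr)-y\bigr\rvert\leq2\rho\,\bigl(\abs{h}/h_0\bigr)^{2s}\,.
\]
If $f$ is Hamiltonian, then also
\[
\norm{\Psi_h'(y)^TJ\,\Psi_h'(y)-J}\leq\tfrac54\,\bigl(\abs{h}/h_0\bigr)^{2s}\,.
\]
\end{proposition}
\begin{proof}
The $a_{ij}$, the $b_i$, and the substeps of $T_s$ are non-negative, so $0\leq c_i\leq1$. Let $h$ be complex with $\abs{h}\leq h_0$, and let $\abs{z-y}\leq2\rho$. By induction, the stages computed from $z$ stay within distance $\rho$ of $z$. Hence $\Psi_h(z)$ is holomorphic in $(h,z)$ and $\abs{\Psi_h(z)-z}\leq\rho$. The left hand side of the first inequality is therefore at most $2\rho$. Cauchy's estimate gives $\norm{\Psi_h'(y)-I}\leq\frac12$, so the left hand side of the second is at most $\frac54$. Both are norms of holomorphic functions of $h$ that vanish to order $2s$ at $h=0$, by Theorem~\ref{T:existence}. The Schwarz lemma completes the proof.
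\end{proof}

\section{Higher classical order}\label{S:higher}

Sine polynomials of degree two leave one free parameter, which can be used to raise the classical order. The angle $\theta=\pi/s$ is of no use for this, since both terms of~\eqref{E:cubes} are then non-negative. We take $\theta$ close to $\pi/2$.

\begin{theorem}\label{T:three}
For every odd $s\geq5$ there is an $s$-stage method of classical order at least $3$ and pseudo-symplectic order at least $s$.
\end{theorem}
\begin{proof}
Let $m$ be the odd one of the integers $(s-1)/2$ and $(s+1)/2$. Then $\gcd(m,s)=1$. Moreover $2s/5<m<4s/5$: for $s\geq7$ this holds for both integers, and for $s=5$ we have $m=3$. Hence $x=m\pi/2s$ lies strictly between $\pi/5$ and $2\pi/5$, and $\sin5x<0$. Also $\sin4x\neq0$, since $s$ does not divide $2m=s\pm1$. We may therefore choose a real $\mu$ with
\[
\mu^2=-\frac{4\sin^3x\,\sin5x}{3\sin^24x}\,.
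\]
Consider the leapfrog method with weights~\eqref{E:weights-mu}. The sum~\eqref{E:cubes} is zero, so the classical order is at least $3$ by Lemma~\ref{L:order}. The gap order is at least $(s-1)/2$ by Proposition~\ref{P:gaporder} with $d=2$. Now apply Proposition~\ref{P:symplectic}.
\end{proof}

Any even classical order can be reached by composition.

\begin{proposition}\label{P:composition}
Let $p\geq2$ be even and $2s-1\geq p$. There is a method with $3^{p/2-1}s$ stages whose classical order is at least $p$, and whose pseudo-symplectic and pseudo-symmetry orders are at least $2s-1$.
\end{proposition}
\begin{proof}
Let $N=3^{p/2-1}$. Yoshida~\cite{Yos} gives a palindromic sequence of real numbers $\gamma_1,\ldots,\gamma_N$ such that $S_{\gamma_Nh}\circ\cdots\circ S_{\gamma_1h}$ has order at least $p$ for every symmetric second-order integrator $S_h$; see also~\cite[Section II.4]{HLW}. This is a statement about formal series in $h$.

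Let $\Psi_h$ be the method $T_s$, and write its Taylor series as the time-one map of a formal vector field $\sum_{j\geq1}h^jf_j$. The series of $\Psi_{-h}^{-1}$ is the time-one map of $\sum_j(-1)^{j+1}h^jf_j$. The two series agree up to $O(h^{2s})$, so $f_j=0$ for all even $j<2s$. Deleting the remaining even terms gives a symmetric second-order series $S_h=\Psi_h+O(h^{2s})$. Since $2s\geq p+1$, the composition $\Psi_{\gamma_Nh}\circ\cdots\circ\Psi_{\gamma_1h}$ has classical order at least $p$. It is an explicit Runge--Kutta method with $Ns$ stages. It is symplectic up to $O(h^{2s})$ because each factor is. It is symmetric up to $O(h^{2s})$ because each factor is and the sequence is palindromic.
\end{proof}

\section{Classification of the optimal methods}\label{S:classification}

In this section we start from an arbitrary $s$-stage method of pseudo-symplectic order $2s-1$. For $k\geq0$, let
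\[
U_k:=\Span\{\Phi(t)\mid\abs{t}\leq k+1\}\subseteq\R^s\,.
\]
Since $A\Phi(t)=\Phi([t])$, we have $AU_k\subseteq U_{k+1}$. In particular, $A^k\one\in U_k$.

By Proposition~\ref{P:barrier}, the numbers $b_s$ and $a_{i,i-1}$ ($2\leq i\leq s$) are all non-zero. Since $A$ is strictly lower triangular, for $0\leq k\leq s-1$ we have
\begin{equation}\label{E:triangular}
(A^k\one)_i=0 \text{ \ for }i\leq k\,, \text{ \ and \ } (A^k\one)_{k+1}\neq0\,.
\end{equation}
Thus $\one,A\one,\ldots,A^{s-1}\one$ is a basis of $\R^s$.

\begin{lemma}\label{L:rankone}
An $s$-stage method of pseudo-symplectic order $2s-1$ is a leapfrog method with non-zero weights. Moreover,
\begin{equation}\label{E:hyperplane}
U_{s-2}=\{u\in\R^s\mid w^Tu=0\}\,,
\end{equation}
and for $0\leq k\leq s-2$,
\begin{equation}\label{E:krylov}
U_k=\Span\{\one,A\one,\ldots,A^k\one\}\,.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{E:criterion}, $u^TMv=0$ for $u\in U_{s-1}$ and $v\in U_{s-2}$. Since $U_{s-1}=\R^s$, the space $U_{s-2}$ lies in the kernel of $M$. It contains the $s-1$ independent vectors $\one,\ldots,A^{s-2}\one$. On the other hand, $M_{ss}=-b_s^2<0$. Therefore $M$ has rank one, its kernel is $U_{s-2}$, and~\eqref{E:krylov} holds for $k=s-2$. We may write $M=-\omega\omega^T$, with $\omega\in\R^s$ and $\omega_s=b_s$. Comparing entries gives
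\[
\omega_i^2=b_i^2\,, \text{ \ and \ } b_ia_{ij}=b_ib_j-\omega_i\omega_j \text{ \ for }j<i\,.
\]
Write $\omega_i=\varepsilon_ib_i$ with $\varepsilon_i=\pm1$. Then
\begin{equation}\tag{$*$}
b_ia_{ij}=b_ib_j(1-\varepsilon_i\varepsilon_j) \text{ \ for }j<i\,.
\end{equation}
Suppose that $i\geq2$ and $b_i\neq0$. For $j=i-1$ the left hand side of $(*)$ is not zero, so $b_{i-1}\neq0$ and $\varepsilon_{i-1}=-\varepsilon_i$. Descending from $i=s$, we find that all weights are non-zero and $\varepsilon_i=(-1)^{s-i}$. Dividing $(*)$ by $b_i$ now gives~\eqref{E:tableau}. Thus the method is a leapfrog method and $\omega=w$, which proves~\eqref{E:hyperplane}.

It remains to prove~\eqref{E:krylov} for $k<s-2$. Let $u$ be a non-zero element of $U_k$. Since $U_k\subseteq U_{s-2}$, we may write $u=\sum_{l\leq j}\alpha_lA^l\one$ with $j\leq s-2$ and $\alpha_j\neq0$. If $j>k$, then
\[
A^{s-1-j}u\in U_{k+s-1-j}\subseteq U_{s-2}\,.
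\]
But the coefficient of $A^{s-1}\one$ in this vector is $\alpha_j$, which contradicts~\eqref{E:krylov} for $U_{s-2}$. Hence $j\leq k$.
\end{proof}

\begin{lemma}\label{L:sine}
The weights of an $s$-stage method of pseudo-symplectic order $2s-1$ are given by~\eqref{E:weights} for some odd $m$ with $0<m<s$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{L:rankone} throughout. If $s=2$, then $w^T\one=0$ gives $b=(\frac12,\frac12)$. If $s=3$, then $w^T\one=0$ gives $b_2=b_1+b_3=\frac12$, so $c=(0,2b_1,1)^T$, and $w^Tc=0$ gives $b_1=b_3$. In both cases the weights are~\eqref{E:weights} with $m=1$.

Assume $s\geq4$. The vector $c^2=\Phi([\bullet,\bullet])$ lies in $U_2$. By~\eqref{E:krylov} there are scalars $\alpha,\beta,\gamma$ such that
\begin{equation}\label{E:parabola}
c_i^2=\alpha+\beta c_i+\gamma v_i
\end{equation}
for $1\leq i\leq s$, where $v=Ac$. Extend $c$ and $v$ to the indices $0$ and $s+1$ by means of~\eqref{E:recurrence}. Since $w^T\one=w^Tc=0$, both sequences take the same value at $s+1$ as at $s$. They also take the same value at $0$ as at $1$. Hence~\eqref{E:parabola} holds for $0\leq i\leq s+1$.

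For $1\leq i\leq s$ we have $c_{i+1}-c_{i-1}=2b_i$ and $v_{i+1}-v_{i-1}=2b_ic_i$. Subtract~\eqref{E:parabola} at $i-1$ from~\eqref{E:parabola} at $i+1$, and divide by $2b_i\neq0$. The result is
\[
c_{i+1}+c_{i-1}=\beta+\gamma c_i\qquad(1\leq i\leq s)\,.
\]
Taking differences, we find that the substeps satisfy
\[
e_0=e_s=0\,,\qquad e_{i+1}+e_{i-1}=\gamma e_i\qquad(1\leq i\leq s-1)\,.
\]
Also $e_1=2b_1\neq0$. Thus $(e_1,\ldots,e_{s-1})$ is an eigenvector of the adjacency matrix of a path with $s-1$ vertices. This matrix has the simple eigenvalues $2\cos\theta$, with eigenvectors $(\sin i\theta)_i$, where $\theta=m\pi/s$ and $0<m<s$. So $e_i=\kappa\sin i\theta$ for one such $\theta$ and some scalar $\kappa$.

Finally, $\sum e_i=\sum b_i=1$. If $m$ were even, this sum would vanish by the substitution $i\mapsto s-i$. Hence $m$ is odd, and $\kappa=\tan(\theta/2)$ by~\eqref{E:sinesum}. Now~\eqref{E:substeps} gives~\eqref{E:weights}.
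\end{proof}

\begin{theorem}\label{T:classification}
Let $s\geq2$. An $s$-stage method has pseudo-symplectic order $2s-1$ if and only if it is one of the Chebyshev methods $T_{s,m}$. There are exactly $\varphi(2s)/2$ such methods, and $T_s$ is the only one with non-negative weights.
\end{theorem}
\begin{proof}
The Chebyshev methods have this order, by Theorem~\ref{T:existence}.

Conversely, consider a method of pseudo-symplectic order $2s-1$. By Lemmas~\ref{L:rankone} and~\ref{L:sine}, it is the leapfrog method with weights~\eqref{E:weights}, for some odd $m$ with $0<m<s$. We have to show that $n:=\gcd(m,s)$ equals $1$.

Suppose that $n>1$, and let $r=s/n$. Then $r\theta\in\pi\Z$, and $\sin j\theta\neq0$ for $1\leq j\leq r-1$. Let $u=A^{r-1}\one$. Since $r-1\leq s-2$, we have $w^Tu=0$ by~\eqref{E:hyperplane}. We compute this number in a second way.

Repeated use of Lemma~\ref{L:degree}(i) shows that $u_i=P(\cos\phi_i)$ for some polynomial $P$. Hence $w_iu_i=z_i$ for $1\leq i\leq s$, where
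\[
z_i:=(-1)^{s-i}\sin\tfrac{\theta}{2}\,\sin\phi_i\,P(\cos\phi_i)\qquad(i\in\Z)\,.
\]
Modulo $2\pi$ we have $\phi_{i+2r}\equiv\phi_i$ and $\phi_{2r+1-i}\equiv-\phi_i$. Therefore $z_{i+2r}=z_i$ and $z_{2r+1-i}=z_i$. It follows that $z$ has the same sum over each of the $n$ blocks $\{jr+1,\ldots,(j+1)r\}$, $0\leq j<n$. By~\eqref{E:triangular}, $u_i=0$ for $i<r$ and $u_r\neq0$. Since the weights are non-zero,
\[
w^Tu=n\sum_{i=1}^r w_iu_i=n\,w_ru_r\neq0\,.
\]
This contradiction shows that $n=1$, so the method is $T_{s,m}$.

The involution $m\mapsto2s-m$ shows that there are $\varphi(2s)/2$ integers $m$ with $0<m<s$ and $\gcd(m,2s)=1$. They give distinct methods, since $b_1=\sin^2(m\pi/2s)$ increases with $m$. If $m\geq3$, the angles $\phi_i$ increase in steps $\theta<\pi$ from $\theta/2$ to $m\pi-\theta/2>2\pi$. One of them then lies strictly between $\pi$ and $2\pi$, and the corresponding weight is negative.
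\end{proof}

\begin{corollary}\label{C:three}
An $s$-stage method of classical order at least $3$ has pseudo-symplectic order at most $2s-2$. For $q\geq4$, the least number of stages of a method of classical order at least $3$ and pseudo-symplectic order at least $q$ lies between $\lceil q/2\rceil+1$ and $q+1$.
\end{corollary}
\begin{proof}
The first assertion follows from Theorems~\ref{T:existence} and~\ref{T:classification}, and it gives the lower bound. For the upper bound, apply Theorem~\ref{T:three} with $s$ the odd one of $q$ and $q+1$.
\end{proof}

\begin{remark}\label{R:galois}
By~\eqref{E:weights}, the coefficients of $T_{s,m}$ are polynomials in $\cos(m\pi/s)$ with rational coefficients that do not depend on $m$. The numbers $\cos(m\pi/s)$ with $\gcd(m,2s)=1$ are the algebraic conjugates of $\cos(\pi/s)$. Thus the optimal $s$-stage methods form a single Galois orbit. Since $b_1=\frac12\bigl(1-\cos(m\pi/s)\bigr)$, an optimal method with rational coefficients exists only for $s\leq3$.
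\end{remark}

\begin{remark}\label{R:families}
The analogue of Theorem~\ref{T:classification} for pseudo-symmetry is false. For $s=3$ and $s=4$ there are one-parameter families of methods of pseudo-symmetry order $2s-1$~\cite[Section 8]{SETS}.
\end{remark}

\end{document}
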